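\documentclass{amsart}
\usepackage{amsmath,amssymb,amsthm}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{dfn}[thm]{Definition}
\newtheorem{ques}[thm]{Question}
\numberwithin{equation}{section}

\DeclareMathOperator{\Pic}{Pic}
\DeclareMathOperator{\Cl}{Cl}
\DeclareMathOperator{\Spec}{Spec}
\DeclareMathOperator{\Ext}{Ext}
\DeclareMathOperator{\RHom}{RHom}
\DeclareMathOperator{\depth}{depth}
\DeclareMathOperator{\height}{height}
\newcommand{\fm}{\mathfrak m}
\newcommand{\fp}{\mathfrak p}
\newcommand{\fq}{\mathfrak q}
\newcommand{\fa}{\mathfrak a}
\newcommand{\fb}{\mathfrak b}
\newcommand{\cO}{\mathcal O}

\begin{document}

\title[An integral local Lefschetz theorem]{Picard groups of punctured spectra: an integral Lefschetz theorem and Gabber's conjecture for licci rings}
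\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Write $U_R$ for the punctured spectrum of a local ring $R$. Gabber's conjecture, proved by Dao for hypersurfaces and by \v{C}esnavi\v{c}ius and Scholze in general, says that $\Pic(U_R)$ has no torsion when $R$ has dimension $3$ and is cut out by a regular sequence in a regular ring. We allow the ambient ring to be any $F$-rational ring, or its analogue in mixed characteristic, and prove that restriction of divisor classes to $U_R$ is injective with torsion-free cokernel. We deduce that Gabber's statement holds, in every characteristic, for all determinantal rings and for all rings in the linkage class of a complete intersection.
\end{abstract}

\maketitle

\section{Introduction}

For a Noetherian local ring $(R,\fm)$, put $U_R=\Spec R-\{\fm\}$. Grothendieck showed that $\Pic(U_R)=0$ for complete intersections of dimension at least $4$ \cite[XI]{SGA2}. The next statement, which covers the borderline dimension, was conjectured by Gabber \cite{Ga}.

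\begin{thm}[\v{C}esnavi\v{c}ius--Scholze \cite{CS}]\label{gabber}
If $R$ is a complete intersection of dimension $3$, then $\Pic(U_R)$ has no torsion.
\end{thm}

Torsion of order prime to the residue characteristic $p$ was treated in \cite{SGA2,Ro}, and rings of characteristic $p$ in \cite{Ga,DLM}. The hard case is $p$-torsion in mixed characteristic. Dao \cite{Da} settled it for hypersurfaces using Hochster's theta function. The proof in \cite{CS} starts from a flat perfectoid cover of the ambient regular ring, and only regular rings have such covers \cite{BIM}.

In this paper we prove a Lefschetz theorem for singular ambient rings, of which Theorem \ref{gabber} is the regular case. We need the following form of rationality. Here $A^+$ is the integral closure of a domain $A$ in an algebraic closure of its fraction field.

\begin{dfn}
A complete normal Cohen-Macaulay local domain $(A,\fm)$ of dimension $N$ and positive residue characteristic is \emph{$+$-rational} if the map $H^N_\fm(A)\to H^N_\fm(A^+)$ is injective.
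\end{dfn}

In characteristic $p$ this means that $A$ is $F$-rational \cite{Sm}. In mixed characteristic it holds for the BCM-rational rings of Ma and Schwede \cite{MS}. In particular it holds if $A$ becomes $F$-rational modulo a regular sequence (Lemma \ref{deform}).

For a quotient $R$ of $A$, let $\Cl(A;R)\subseteq\Cl(A)$ consist of the classes of those rank one reflexive modules which are free at all points of $U_R$. Our main result is:

\begin{thm}\label{lefschetz}
Let $A$ be a complete normal Cohen-Macaulay local domain. If the residue characteristic is positive, assume that $A$ is $+$-rational. Let $R$ be the quotient of $A$ by a regular sequence, with $\dim R\geq 3$. Then the restriction map
\[
\Cl(A;R)\longrightarrow \Pic(U_R)
\]
is injective and has torsion-free cokernel. It is bijective if $\dim R\geq4$.
\end{thm}

Nothing is assumed about the regular sequence. It need not be general or of high order, $R$ may be non-reduced, and $A$ may be singular both along $U_R$ and away from it.

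Many rings far from complete intersections are of this form. We call $R$ \emph{licci} if $\hat R\cong Q/I$, where $Q$ is a complete regular local ring and $I$ is in the linkage class of a complete intersection. We call $R$ \emph{determinantal} if instead $I$ is generated by the $t\times t$ minors of an $m\times n$ matrix and has height $(m-t+1)(n-t+1)$.

\begin{thm}\label{licci}
Let $R$ be a licci or determinantal local ring of dimension at least $3$, of any characteristic. Then $\Pic(U_R)$ is torsion-free. If $R$ is licci and Gorenstein of dimension at least $4$, then $\Pic(U_R)=0$.
\end{thm}

Cohen-Macaulay rings of embedding codimension $2$ and Gorenstein rings of embedding codimension $3$ are licci \cite{PS,Wa}, so Gabber's statement holds for all of them. The first bound is sharp: the second Veronese subring of $k[[x,y,z]]$ is Cohen-Macaulay of embedding codimension $3$, and its punctured spectrum has Picard group $\mathbb Z/2$. Theorem \ref{lefschetz} also has a projective consequence.

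\begin{cor}\label{projective}
Let $Y$ be a smooth projective variety over an algebraically closed field of characteristic $p$, embedded so that its homogeneous coordinate ring is $F$-rational. Let $X\subset Y$ be any complete intersection of hypersurfaces with $\dim X\geq2$. Then $\Pic(Y)\to\Pic(X)$ is injective with torsion-free cokernel.
\end{cor}

This applies to every flag variety embedded by a complete linear system \cite{LRT}. The case $Y=\mathbb P^n$ is in \cite{CS}. Cotner and Zavyalov \cite{CZ} prove Lefschetz theorems for the torsion in Picard groups of sufficiently ample divisors. The kernel of restriction on local Picard groups was studied, under weaker depth hypotheses, in \cite{Ko,BdJ}.

The new part of Theorem \ref{lefschetz} is the absence of $p$-torsion in the cokernel when $\dim R=3$. The rest follows from Grothendieck's method. The obstructions to lifting a line bundle to the thickenings of $U_R$ lie in top local cohomology. We show that they die after base change to the completion of $A^+$, by adapting the last step of \cite{CS} and using the perfectoid purity theorem proved there. This base change is not flat, so line bundles cannot be descended along it. Rationality says that the vanishing of the obstructions does descend, and that is enough.

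Section \ref{prelim} collects the tools we use. The results above are proved in Section \ref{main}, and Section \ref{open} lists some problems that our method leaves open.

\section{Notation and preliminary results}\label{prelim}

If $(A,\fm)$ is a Noetherian local ring and $S$ is any $A$-algebra, we write $U_S=\Spec S-V(\fm S)$. A surjection of $A$-algebras $S'\to S$ with square-zero kernel $C$ gives an exact sequence of abelian groups
\begin{equation}\label{obs}
H^2_\fm(C)\to\Pic(U_{S'})\to\Pic(U_S)\xrightarrow{\ o\ }H^3_\fm(C),
\end{equation}
which is functorial in the surjection.

\subsection{Formal neighborhoods}
We use the following algebraization theorem. See \cite{Fa}, or the proposition on algebraization for ideals with few generators in the chapter \emph{Algebraic and Formal Geometry} of \cite{St}.

\begin{thm}\label{alg}
Let $A$ be a complete Cohen-Macaulay local ring and $J$ a proper ideal generated by $s$ elements, with $\dim A\geq s+3$. Then every vector bundle on the formal completion of $U_A$ along $V(J)$ is the completion of a coherent sheaf on $U_A$.
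\end{thm}

The coherent sheaf is locally free along $U_{A/J}$. Suppose that $A$ is normal and that a line bundle on $U_{A/J}$ lifts compatibly to all $U_{A/J^n}$. Taking a double dual, we see that it comes from $\Cl(A;A/J)$.

\begin{lem}\label{functions}
Let $A$ be a complete normal Cohen-Macaulay local domain of dimension $N$. Let $f=f_1,\dots,f_s$ be a regular sequence with $s\leq N-2$, and write $f^n=f_1^n,\dots,f_s^n$. If $M$ is a finitely generated reflexive module which is free along $U_{A/(f)}$, then
\[
M\cong\varprojlim_n H^0(U_A,M/f^nM).
\]
\end{lem}

\begin{proof}
Let $K_n$ be the Koszul complex on $f^n$. On $U_A$ the complex $M\otimes K_n$ resolves $M/f^nM$, so there are exact sequences
\[
H^0_\fm(M\otimes K_n)\to M/f^nM\to H^0(U_A,M/f^nM)\to H^1_\fm(M\otimes K_n).
\]
It suffices to show that the two outer systems are pro-zero. The Matlis dual of $H^i_\fm(M\otimes K_n)$ is the finitely generated module $\Ext^{N-i}_A(M\otimes K_n,\omega_A)$. The direct limit of these modules is $H^{N-i}_{(f)}(\RHom_A(M,\omega_A))$. So it is enough that
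\[
H^j_{(f)}(\Ext^l_A(M,\omega_A))=0\quad\text{for } j+l\geq N-1.
\]
For $l=0$ this holds because $s\leq N-2$. For $l>0$ it holds because $M$ satisfies $(S_2)$, so that $\dim\Ext^l_A(M,\omega_A)\leq N-l-2$.
\end{proof}

\subsection{Absolute integral closures}\label{plus}
Let $(A,\fm)$ be a complete normal local domain of residue characteristic $p>0$, and let $B$ be the $\fm$-adic completion of $A^+$. Then $B$ is a local ring. Whenever needed, we fix compatible $p$-power roots in $A^+$ of elements of $A$. We use two facts.

\begin{enumerate}
\item Every system of parameters of $A$ is a regular sequence on $B$. This is due to Hochster and Huneke \cite{HH2} in characteristic $p$ and to Bhatt \cite{Bh} in mixed characteristic; see \cite[8.5.3]{BH} for the passage to the completion. The sequence stays regular if its terms are replaced by positive powers or by roots \cite[Tag 07DV]{St}.
\item For $f_1,\dots,f_s\in\fm$, the $\fm$-adic completion of $B/(f_1^{1/p^\infty},\dots,f_s^{1/p^\infty})$ is perfectoid. Indeed, the $p$-adic completion of $A^+$ is perfectoid, and this property survives such completed quotients \cite[\S2.1]{CS}.
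\end{enumerate}

\begin{thm}[{\cite[Theorems 1.1.5 and 1.2.1]{CS}}]\label{purity}
Let $P$ be a ring and $x=x_1,\dots,x_d$ a regular sequence in $P$ such that $p$ is nilpotent in $P/(x)$. If the $(x)$-adic completion $\hat P$ is perfectoid, then the flat cohomology group $H^i_{(x)}(P,\mu_p)$ vanishes for $i<d$.
\end{thm}

To be precise, $x$ is regular on $\hat P$ by \cite[8.5.1]{BH}. The first cited theorem gives the vanishing for $\hat P$, and the second (excision) identifies the groups for $P$ and $\hat P$.

\begin{lem}\label{roots}
Every line bundle on a nonempty open subset of $\Spec A^+$ is a $p$-th power.
\end{lem}

\begin{proof}
The local rings of $A^+$ are normal domains with algebraically closed fraction field. So the $p$-th power map on $\cO^\times$ is surjective in the Zariski topology. Its kernel is a constant sheaf on an irreducible space, and therefore has no $H^2$.
\end{proof}

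Part (2) of the next lemma is due to Ma and Schwede \cite[\S3]{MS}.

\begin{lem}\label{deform}
Let $A$ be a complete Cohen-Macaulay local ring.
\begin{enumerate}
\item If $A$ is $+$-rational, then $A/(y)\to B/yB$ is injective for every system of parameters $y$.
\item If $A/(t)$ is $F$-rational for some regular sequence $t$, then $A$ is $+$-rational.
\end{enumerate}
\end{lem}

\begin{proof}
Let $N=\dim A$. The composite $A/(y)\to H^N_\fm(A)\to H^N_\fm(A^+)$ factors through $A^+/yA^+=B/yB$, which gives (1).

In (2), $A$ is normal because $A/(t)$ is. Extend $t$ to a system of parameters $y$. The ring $B/tB$ is a big Cohen-Macaulay algebra over the complete domain $A/(t)$. The contraction of an ideal extended to such an algebra lies in its tight closure \cite[Theorem 11.1]{Ho}. Hence $A/(y)\to B/yB$ is injective. Now $B/yB$ embeds in $H^N_\fm(B)=H^N_\fm(A^+)$, and $A/(y)$ contains the socle of $H^N_\fm(A)$.
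\end{proof}

\subsection{Linkage}\label{linkage}
Let $P$ be a regular ring, $\fa$ a perfect ideal of height $c\geq1$, and $\alpha=\alpha_1,\dots,\alpha_c$ a regular sequence in $\fa$. The link $\fa'=(\alpha):\fa$, if proper, is again perfect of height $c$. Locally
\begin{equation}\label{canon}
\fa'/(\alpha)\cong\omega_{P/\fa},\qquad \fa/(\alpha)\cong\omega_{P/\fa'};
\end{equation}
see \cite{PS}. Locally $\fa'$ is generated by $\alpha$ and the entries of the last comparison map from the Koszul complex on $\alpha$ to a length $c$ resolution of $P/\fa$. Consequently, forming the link commutes with any map of regular rings under which $\alpha$ remains a regular sequence.

The \emph{generic link} of $\fa=(a_1,\dots,a_n)$ is the link in $P'=P[Z]$ defined by $\alpha_i=\sum_jZ_{ij}a_j$, where $Z$ is a $c\times n$ matrix of variables. Let $\Lambda$ be a regular local ring, possibly a field. A \emph{generic licci pair} $(P,\fa)$ over $\Lambda$ is one obtained from $(\Lambda[x_1,\dots,x_c],(x_1,\dots,x_c))$ by finitely many generic links. This construction, and its use to deform licci ideals, is due to Huneke and Ulrich \cite{HU1,HU2}.

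We write $\mu(-)$ for the minimal number of generators.

\begin{thm}[\cite{Hu,HSV}]\label{powers}
Let $\fb$ be a licci ideal in a regular local ring $T$, with $\mu(\fb_\fq)\leq\height\fq$ for all primes $\fq\supseteq\fb$. Then $\depth\fb^n/\fb^{n+1}\geq\dim T-\mu(\fb)$ for all $n$.
\end{thm}

Indeed, by \cite{Hu} the nonzero Koszul homology modules of $\fb$ are maximal Cohen-Macaulay over $T/\fb$. By \cite{HSV} the approximation complex then resolves $\fb^n/\fb^{n+1}$ by direct sums of these modules, and it has length at most $\mu(\fb)-\height\fb$.

\section{Main results}\label{main}

We begin with Theorem \ref{lefschetz}. Let $A$ and $R=A/(f_1,\dots,f_s)$ be as in its statement, and let $d=\dim R\geq3$. Choose $x=x_1,\dots,x_d$ so that $f,x$ is a system of parameters of $A$. For a tuple $e=(e_1,\dots,e_s)$ of positive integers put
\[
A_e=A/(f_1^{e_1},\dots,f_s^{e_s}).
\]
In residue characteristic $p$ define $B_e$ in the same way, now allowing positive $e_i\in\mathbb Z[1/p]$.

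Let $S$ be $A$ or $B$. An \emph{elementary step} is a surjection $S_{e'}\to S_e$, where $e'$ is obtained by adding some $\delta$ with $0<\delta\leq e_i$ to one entry $e_i$. Its kernel has square zero and is generated by $f_i^{e_i}$. By regularity of the sequences involved, the kernel is isomorphic to $S_{e''}$, where $e''$ is $e$ with $e_i$ replaced by $\delta$. Since $x$ is regular on $S_{e''}$, the sequence \eqref{obs} becomes
\begin{equation}\label{step}
0\to\Pic(U_{S_{e'}})\to\Pic(U_{S_e})\xrightarrow{\ o\ }H^3_\fm(S_{e''}).
\end{equation}

\begin{prop}\label{upstairs}
In residue characteristic $p$, the group $\Pic(U_{B_e})$ has no $p$-torsion.
\end{prop}

\begin{proof}
Let $P=\varinjlim_nB_{e/p^n}=B/(f_1^{1/p^\infty},\dots,f_s^{1/p^\infty})$. Each transition map is a composite of elementary steps. So by \eqref{step}, $\Pic(U_{B_e})$ embeds in $\varinjlim\Pic(U_{B_{e/p^n}})=\Pic(U_P)$.

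The sequence $x$ is regular on $P$, and the completion of $P$ is perfectoid by \ref{plus}. Theorem \ref{purity} gives $H^2_\fm(P,\mu_p)=0$. Thus every $\mu_p$-torsor on $U_P$ extends to $\Spec P$, and so does every $p$-torsion line bundle. Since $P$ is local, such a line bundle is trivial.
\end{proof}

\begin{prop}\label{lifting}
Let $\ell$ be a prime, $M\in\Cl(A;R)$ and $L\in\Pic(U_{A_e})$. Suppose that $L^{\ell}$ is the restriction of $M$. Then $L$ lifts along every elementary step $A_{e'}\to A_e$, and the $\ell$-th power of the lift is again the restriction of $M$.
\end{prop}

\begin{proof}
The last assertion follows from the injectivity in \eqref{step}. So we must show that $o(L)\in H^3_\fm(A_{e''})$ vanishes. The restriction of $M$ lifts, so $\ell\cdot o(L)=0$. This finishes the proof if $\ell$ is a unit in $A$. If $d\geq4$ the whole group vanishes. We may therefore assume that $\ell=p$ is the residue characteristic and that $d=3$.

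By Lemma \ref{deform}(1), the maps $A_{e''}/(x^n)\to B_{e''}/(x^n)$ are injective. Their direct limit
\[
H^3_\fm(A_{e''})\longrightarrow H^3_\fm(B_{e''})
\]
is therefore injective. It sends $o(L)$ to $o(L_B)$, where $L_B$ is the pullback of $L$ to $U_{B_e}$. So it suffices to lift $L_B$ to $U_{B_{e'}}$.

Let $V\subseteq\Spec A$ be the open set on which $M$ is invertible, and let $V^+$ be its preimage in $\Spec A^+$. By Lemma \ref{roots}, the pullback of $M$ to $V^+$ is $D^p$ for some line bundle $D$. As $U_R\subseteq V$, both $U_{B_e}$ and $U_{B_{e'}}$ map to $V^+$. On $U_{B_e}$ the line bundle $L_B\otimes D^{-1}$ is $p$-torsion, hence trivial by Proposition \ref{upstairs}. The pullback of $D$ to $U_{B_{e'}}$ is the required lift.
\end{proof}

\begin{proof}[Proof of Theorem \ref{lefschetz}]
Put $R_n=A/(f^n)$. Each map $R_{n+1}\to R_n$ is a composite of elementary steps.

Suppose that $M\in\Cl(A;R)$ is trivial on $U_R$. By \eqref{step} it is trivial on every $U_{R_n}$. The trivializations can be chosen compatibly, because $H^0(U_{R_n},\cO)=R_n$ and units lift. Lemma \ref{functions} gives $M\cong\varprojlim R_n=A$. This proves injectivity.

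Next let $L\in\Pic(U_R)$, and suppose that $L^\ell$ comes from $\Cl(A;R)$ for some prime $\ell$. By Proposition \ref{lifting}, $L$ lifts compatibly to all $U_{R_n}$. Since $\dim A\geq s+3$, Theorem \ref{alg} shows that $L$ comes from $\Cl(A;R)$. So the cokernel is torsion-free. If $d\geq4$, every $L$ lifts by \eqref{step}, and the cokernel is zero.
\end{proof}

To deduce Theorem \ref{licci} we need a $+$-rational ambient ring with torsion-free class group. For determinantal rings this is classical, but we need the class group after completion and in mixed characteristic.

\begin{lem}\label{det}
Let $T$ be a complete regular local ring. Let $X$ be an $m\times n$ matrix whose entries are part of a regular system of parameters, and let $1\leq t\leq\min(m,n)$. Then $A=T/I_t(X)$ is a normal Cohen-Macaulay domain and $\Cl(A)$ is torsion-free.
\end{lem}

\begin{proof}
We may assume that $t\geq2$. The ideals of minors of $X$ are perfect of the generic heights \cite{HE}. Let $G$ be the Grassmannian over $T$ of rank $t-1$ subbundles $\mathcal S\subset\cO^m$. Let $W\subset G$ be the zero scheme of $X\colon\cO^n\to\cO^m/\mathcal S$. Along the closed fiber $G_k$, the equations of $W$ are part of a regular system of parameters. So $W$ is regular and connected. It contains $G_k$, with conormal bundle the sum of $(\mathcal S^*)^{\oplus n}$ and a trivial bundle.

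The map $W\to\Spec A$ is an isomorphism where $X$ has rank $t-1$. For $j\geq1$, the locus of rank $t-1-j$ has codimension $j(m+n-2t+2+j)\geq3$ in $\Spec A$, and the fibers over it have dimension $j(m-t+1)$. Its preimage therefore has codimension $j(n-t+1+j)\geq2$. Hence $A$ is normal and $\Cl(A)=\Pic(W)$.

The symmetric powers of $(\mathcal S^*)^{\oplus n}$ have no higher cohomology on $G_k$, by the Cauchy filtration and Kempf's vanishing theorem. So a trivialization of a line bundle on $G_k$ lifts to all infinitesimal neighborhoods in $W$, and then to $W$ by the theorem on formal functions. Thus $\Pic(W)$ embeds in $\Pic(G_k)=\mathbb Z$.
\end{proof}

We turn to generic licci pairs. Their singular loci and class groups have been studied by Huneke and Ulrich \cite{HU1,HU2,HU3}. We prove what we need directly, over any regular base.

\begin{lem}\label{types}
Let $(P,\fa)$ be a generic licci pair of height $c$, and let $\fq\supseteq\fa$ be a prime. Put $h=\height\fq$ and $\mu=\mu(\fa_\fq)$, and let $r$ be the Cohen-Macaulay type of $P_\fq/\fa_\fq$. Then one of the following holds.
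\begin{enumerate}
\item[(i)] $P_\fq/\fa_\fq$ is regular.
\item[(ii)] $\fa_\fq=(x_1,\dots,x_{c-2})+I_2(X)$, where $X$ is a $2\times3$ matrix, and the $x_i$ together with the entries of $X$ are part of a regular system of parameters.
\item[(iii)] $h\geq\mu+4$ and $h\geq c+r+4$.
\end{enumerate}
In particular $\mu\leq h$, and $P/\fa$ is regular in codimension $3$, hence normal.
\end{lem}

\begin{proof}
The initial pair satisfies (i). Assume the lemma for $(P,\fa)$, and let $(P',\fa')$ be a generic link. Take a prime $\fq'\supseteq\fa'$, with invariants $h',\mu',r'$, and let $\fq=\fq'\cap P$. If $\fa\not\subseteq\fq$, then locally $\fa'=(\alpha)$ and the $\alpha_i$ can be taken as variables, so (i) holds.

Suppose that $\fa\subseteq\fq$. Let $b$ be a column of minimal generators of $\fa_\fq$. After a linear change of variables over $P_\fq$ we have $\alpha=Zb$, where $Z$ is now a $c\times\mu$ matrix of variables and the other variables do not occur. Let $c-j$ be the rank of $Z$ modulo $\fq'$. By \eqref{canon} and the height formula for generic minors,
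\[
\mu'\leq c+r,\qquad r'=\mu-c+j\geq1,\qquad h'\geq h+jr'.
\]

\emph{Suppose that $\fq$ satisfies} (iii). Then $h'\geq c+r+4\geq\mu'+4$ and $h'\geq\mu+4+j=c+r'+4$. So $\fq'$ satisfies (iii).

\emph{Suppose that $\fq$ satisfies} (i). Then $\mu=c$ and $r'=j$. Row and column operations over $P'_{\fq'}$ turn $Z$ into the block sum of an identity matrix and a $j\times j$ matrix $Z_0$. The entries of $Z_0$ and of the transformed column $b$ are part of a regular system of parameters. If $b_0$ denotes the last $j$ entries of $b$, then
\[
\fa'_{\fq'}=(b_1,\dots,b_{c-j},\ Z_0b_0,\ \det Z_0).
\]
This gives (i) for $j=1$ and (ii) for $j=2$. For $j\geq3$ we get (iii), since $\mu'\leq c+1$ and $h'\geq c+j^2\geq c+j+4$.

\emph{Suppose that $\fq$ satisfies} (ii). Take $b=(x_1,\dots,x_{c-2},\Delta_1,\Delta_2,\Delta_3)$, where the $\Delta_i$ are the minors of $X$. Here $h\geq c+4$, $\mu'\leq c+2$ and $r'=j+1$. If $j\geq1$, then $h'\geq c+4+j(j+1)$, which gives (iii).

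Let $j=0$, and consider the three maximal minors of $Z$ obtained by omitting the column of some $\Delta_i$. They define a locus of codimension $3$ among matrices of rank $c$. So if all three lie in $\fq'$, then $h'\geq c+7$ and (iii) holds. Otherwise, after renumbering the $\Delta_i$ and performing row operations,
\[
(\alpha)=(x_1+u_1\Delta_3,\ \dots,\ x_{c-2}+u_{c-2}\Delta_3,\ \Delta_1+v_1\Delta_3,\ \Delta_2+v_2\Delta_3).
\]
Replace $x_i$ by $x_i+u_i\Delta_3$, and add a suitable combination of the first two columns of $X$ to the third. This reduces us to the case where all $u_i$ and $v_i$ are zero. The link is then generated by the $x_i$ and the entries of the third column, so (i) holds.
\end{proof}

The next proof carries a Fedder-type condition along generic links, an idea used by Pandey and Tarasova \cite{PT,Pa}.

\begin{prop}\label{Freg}
If $(P,\fa)$ is a generic licci pair over a perfect field of characteristic $p$, then $P/\fa$ is strongly $F$-regular.
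\end{prop}

\begin{proof}
We first show that
\begin{equation}\label{fedder}
\fq\,\fa^{c(p-1)}\not\subseteq\fq^{[p]}P_\fq\quad\text{for all primes $\fq\supseteq\fa$ with $\height\fq>c$.}
\end{equation}
If $P_\fq/\fa_\fq$ is regular, choose regular parameters with $\fa_\fq=(x_1,\dots,x_c)$ and use the element $x_{c+1}(x_1\cdots x_c)^{p-1}$. This covers the initial pair.

For the inductive step keep the notation of the previous proof. We may assume that $P'/\fa'$ is singular at $\fq'$. Then $\fa\subseteq\fq$ and $\alpha=Zb$. We use the following observation. Let $F\in P_\fq[Z]$ be homogeneous in $Z$, and suppose that some monomial $Z^\nu$ with all exponents less than $p$ has its coefficient outside $\fq^{[p]}P_\fq$. Then $F\notin\fq'^{[p]}P'_{\fq'}$. Indeed, this ideal is stable under derivations and contracts to $\fq^{[p]}P_\fq$, while $\partial^\nu F$ is a unit times that coefficient.

Suppose that $\height\fq>c$. By induction there are $g\in\fq$ and a monomial $w$ of degree $c(p-1)$ in the $b_i$ with $gw\notin\fq^{[p]}P_\fq$. Write $w$ as a product of $c$ monomials of degree $p-1$. Multinomial coefficients of degree $p-1$ are units, so a unit multiple of $gw$ is a coefficient of $F=g(\alpha_1\cdots\alpha_c)^{p-1}$. All exponents in $F$ are less than $p$, and the observation applies.

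Suppose that $\height\fq=c$. Then $b$ is a regular system of parameters of $P_\fq$. As $\fq'$ is a singular point, $j\geq2$. So $\fq'$ contains the minor $g$ of $Z$ obtained by deleting the last row and the first column. Give $Z_{il}$ the weight $(i-l)^2$. The unique term of lowest weight in $F=g(\alpha_1\cdots\alpha_c)^{p-1}$ is
\[
(b_1\cdots b_c)^{p-1}\prod_{i<c}Z_{i,i+1}\prod_{i\leq c}Z_{ii}^{p-1},
\]
and the observation applies again. This proves \eqref{fedder}.

Now $\fa^{c(p-1)}\subseteq\fa^{[p]}:\fa$, because $\fa^{[p]}$ is unmixed and $\fa$ is generated by $c$ elements at its minimal primes. We show by induction on $\height\fq$ that the normal domain $S=P_\fq/\fa_\fq$ is strongly $F$-regular. If $\height\fq=c$ it is a field. Otherwise, \eqref{fedder} and Fedder's lemma \cite{Fe} give $g\in\fq$ and an $S$-linear map $S^{1/p}\to S$ sending $g^{1/p}$ to $1$. The ring $S[1/g]$ is strongly F-regular by induction. Hence so is $S$, by \cite[Theorem 3.3]{HH1}.
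\end{proof}

\begin{prop}\label{class}
Let $(P,\fa)$ be a generic licci pair over a complete regular local ring, and let $A$ be the completion of $P/\fa$ at a prime. Then $A$ is normal and $\Cl(A)$ is torsion-free. If $A$ is Gorenstein, then $\Cl(A)=0$.
\end{prop}

\begin{proof}
The conditions in Lemma \ref{types} persist under flat local maps with regular closed fiber. Since $P$ is excellent, they hold after completion, and $A$ is normal.

Let $M$ be a nonfree reflexive $A$-module of rank one, and let $\fp$ be a minimal prime of its nonfree locus. Write the completion of $A_\fp$ as $T/\fb$, where $T$ is the corresponding completed ambient local ring and $\fb=\fa T$. As $M$ is reflexive, it defines a nonzero element of $\Pic(U_{T/\fb})$. In particular $T/\fb$ is not regular. The ideal $\fb$ is licci, and the conclusion of Lemma \ref{types} holds at all primes containing it.

Suppose that (iii) holds at the maximal ideal. By Theorem \ref{powers}, all the modules $\fb^n/\fb^{n+1}$ have depth at least $4$. By \eqref{obs}, every line bundle on $U_{T/\fb}$ lifts compatibly to all $U_{T/\fb^n}$. Since $\dim T\geq\mu(\fb)+4$, Theorem \ref{alg} shows that it comes from $\Cl(T)=0$. This is a contradiction.

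So (ii) holds. Then $A$ is not Gorenstein, and by Lemma \ref{det} the class of $M$ has infinite order.
\end{proof}

\begin{proof}[Proof of Theorem \ref{licci}]
Let $R\to R'$ be a flat local map with Artinian closed fiber. Then $\Pic(U_R)\to\Pic(U_{R'})$ is injective, since sections commute with flat base change and $\depth R\geq2$. We may therefore assume that $R=Q/I$, where $Q$ is a complete regular local ring with algebraically closed residue field $k$. We may also assume that $c=\height I\geq1$.

Suppose that $I$ is licci, and choose a chain of links $I_0,\dots,I_n=I$ with $I_0$ a complete intersection. We construct generic licci pairs $(P_i,\fa_i)$ over $Q$ and $Q$-algebra maps $P_i\to Q$ carrying $\fa_i$ onto $I_i$. For $i=0$, send the variables to generators of $I_0$. To pass from $i$ to $i+1$, specialize $Z$ so that $\alpha$ maps to the regular sequence linking $I_i$ to $I_{i+1}$, and use \ref{linkage}.

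Write $P_n=Q[Y]$ for a set of variables $Y$, and let $y$ be the image of $Y$ in $Q$. Put
\[
A=Q[[Y-y]]/\fa_nQ[[Y-y]].
\]
This ring is Cohen-Macaulay, and $R=A/(Y-y)$. By \ref{linkage}, $A/\fm_QA$ is a completed local ring of a generic licci pair over $k$. Counting dimensions, we see that $Y-y$ is a regular sequence on $A$, and that so is a regular system of parameters of $Q$. If $k$ has characteristic $p$, then $A/\fm_QA$ is $F$-rational by Proposition \ref{Freg}, so $A$ is $+$-rational by Lemma \ref{deform}.

By Proposition \ref{class} and Theorem \ref{lefschetz}, $\Pic(U_R)$ is an extension of two torsion-free groups, so it is torsion-free. If $R$ is Gorenstein then so is $A$, and $\Cl(A)=0$. This gives $\Pic(U_R)=0$ when $\dim R\geq4$.

Now suppose that $I=I_t(\varphi)$ is determinantal. After row and column operations we may assume that the entries of $\varphi$ lie in $\fm_Q$. Take $A=Q[[X]]/I_t(X)$ for a matrix of variables $X$. Then $R$ is the quotient of $A$ by the entries of $X-\varphi$, which form a regular sequence by the assumption on the height of $I$. In characteristic $p$ the ring $k[[X]]/I_t(X)$ is $F$-rational \cite[Theorem 7.14]{HH3}. We conclude by Lemmas \ref{deform} and \ref{det} and Theorem \ref{lefschetz}.
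\end{proof}

\begin{proof}[Proof of Corollary \ref{projective}]
We may assume that $X\neq Y$, so that $\dim Y\geq3$. Let $A$ and $R$ be the completed local rings at the vertices of the cones over $Y$ and $X$. The blow-up of the closed point of $\Spec A$ is regular, with exceptional divisor $Y$. The groups $H^1(Y,\cO(j))$ and $H^2(Y,\cO(j))$ vanish, because the cone is Cohen-Macaulay. So the blow-up has Picard group $\Pic(Y)$, and
\[
\Cl(A;R)=\Pic(U_A)=\Pic(Y)/\mathbb Z[\cO(1)].
\]
The map of Theorem \ref{lefschetz} factors through $\Pic(X)/\mathbb Z[\cO(1)]$. The latter group embeds in $\Pic(U_R)$, since a finitely generated graded module with free completion is free. As $\cO_X(1)$ has infinite order, the corollary follows.
\end{proof}

We end with a consequence for divisors. For hypersurfaces its last assertion is in \cite{Da}.

\begin{cor}
Let $R=Q/I$ be normal, where $Q$ is a regular local ring and $I$ is licci or determinantal. A $\mathbb Q$-Cartier Weil divisor on $\Spec R$ which is Cartier in codimension $2$ is Cartier. In particular, if $R$ is regular in codimension $2$ and $\Cl(R)$ is torsion, then $R$ is factorial.
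\end{cor}

\begin{proof}
Localizations of $R$ are again licci or determinantal. Apply Theorem \ref{licci} at a minimal prime of the locus where the divisor is not Cartier.
\end{proof}

\section{Open questions}\label{open}

Gabber's companion conjecture on Brauer groups is also proved in \cite{CS}. We have not obtained its analogue, because we lack a version of Theorem \ref{alg} for gerbes.

\begin{ques}
Let $R$ be a strictly henselian licci ring of dimension at least $4$. Does the Brauer group of $U_R$ vanish?
\end{ques}

Rationality is used only once in the proof of Theorem \ref{lefschetz}, to descend the vanishing of $o(L)$. In residue characteristic zero it is not needed at all.

\begin{ques}
For which normal Cohen-Macaulay rings $A$ of positive residue characteristic does the conclusion of Theorem \ref{lefschetz} hold for all regular sequences?
\end{ques}

Finally, the Veronese example marks the limit of Gabber's statement for Cohen-Macaulay rings of small codimension. For Gorenstein rings we do not know the limit.

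\begin{ques}
Is $\Pic(U_R)$ torsion-free for every Gorenstein local ring of dimension $3$ and embedding codimension $4$?
\end{ques}

\end{document}
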